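# Chen's switching principle and almost primes of the form $[p^c]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<c<1.01$, we prove that $[p^c]$ has at most four prime factors for infinitely many primes $p$, and that $[n^c]$ is prime for infinitely many $n$ with at most four prime factors. The previous bound was seven in both problems. When $c$ is close enough to $1$, we also find infinitely many $n$ such that $n$ and $[n^c]$ have at most two and three prime factors, in either order.

## § 1. Introduction

Write $\Omega(n)$ for the number of prime factors of $n$ counted with multiplicity, and reserve the letter $p$ for primes. For a fixed non-integer $c>1$, put
$$T_{r,s}(x):=|\{n\le x:\ \Omega(n)\le r,\ \Omega([n^c])\le s\}|.$$
By analogy with the twin prime conjecture, one expects
$$T_{1,1}(x)\sim \frac{x}{c(\log x)^2}\qquad(x\to\infty).\tag{1.1}$$
As an approximation to (1.1), one looks for small $r$ and $s$ such that
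$$T_{r,s}(x)\gg_c \frac{x}{(\log x)^2}\tag{1.2}$$
for every $c$ close to $1$. According to the account in [17], the following pairs $(r,s)$ have been obtained:

- $(1,9)$, $(9,1)$, $(2,5)$, $(5,2)$ by Balog [2];
- $(8,1)$ by Baker, Banks, Guo & Yeager [1], for $c<77/76$;
- $(1,8)$ by Banks, Guo & Shparlinski [3], for $c<1.0521$;
- $(1,7)$ by Xue, Li & Zhang [16], for $c<1.0111$;
- $(7,1)$ by Zhao, Li, Long & Zhang [17], for $c<1.0167$.

We reach all pairs with $r+s=5$.

**Theorem.** *For large $x$, the bound (1.2) holds in each of the following cases:*

(i) *$(r,s)=(1,4)$ or $(4,1)$, and $1<c<1.01$;*

(ii) *$(r,s)=(1,5)$ or $(5,1)$, and $1<c<1.025$;*

(iii) *$(r,s)=(2,3)$ or $(3,2)$, and $1<c<c_0$, where $c_0>1$ is an absolute constant.*

To describe the proof, let $c$ tend to $1$. We show that the sequence $[p^c]$ has level of distribution approaching $1/6$ (Proposition 4.2). With Richert's weights alone, this would still give seven prime factors. Instead we use weights which leave some unwanted integers, and remove these by Chen's switching principle [5], that is, by sifting the other variable.

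Two facts make this efficient. First, the switched problem is the original one with $c$ replaced by $1/c$. Second, an unwanted integer of size $X$ has a small prime factor $X^t$, and this raises the level to $(1-t)/4$ (Proposition 4.1). For (iii) we take products of two primes, one of them very small, and obtain the level $0.325$ (Proposition 4.3).

Switching was applied to linear Diophantine inequalities by Vaughan [14] and Harman [9]. Our sieve argument follows Matomäki & Zuniga-Alterman [11], who combine Kuhn's weights with a switched level depending on the least prime factor. The exponential sums are treated by the methods of Heath-Brown [10] and Robert & Sargos [12]; related estimates appear in [17]. The advantage of a very short factor is familiar for arithmetic progressions, see [7].

We do not prove (1.1), nor the case $(1,2)$ of (1.2), which would be the full analogue of Chen's theorem. We have not computed $c_0$.

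Throughout, $\delta:=c-1\in(0,0.025)$ and $\alpha\in\{c,1/c\}$. We write $e(t):=e^{2\pi it}$, $m\sim M$ for $M<m\le 2M$, and $P^-(m)$ for the least prime factor of $m$. Implied constants may depend on $c$ and on other fixed parameters, except that constants in exponents such as $X^{O(\eta)}$ are absolute.

## § 2. The system of weights

We treat both directions of the problem together. Define
$$J_c(n):=(n^c-1,\,n^c],\qquad J_{1/c}(n):=[n^{1/c},\,(n+1)^{1/c}).$$
For positive integers $m$ and $n$, we have $m\in J_c(n)$ exactly when $m=[n^c]$, and
$$m\in J_\alpha(n)\iff n\in J_{1/\alpha}(m).\tag{2.1}$$
Let $\rho_\alpha(n)$ be the length of $J_\alpha(n)$, and put
$$E_\alpha(n,d):=|J_\alpha(n)\cap d\mathbb Z|-\rho_\alpha(n)/d.$$

For large $x$, set $Z:=x^\alpha$ and
$$\mathcal S:=\{(n,m)\in\mathbb Z^2:\ x<n\le 2x,\ m\in J_\alpha(n)\},\qquad N:=|\mathcal S|.$$
Either coordinate of a pair in $\mathcal S$ determines the other. Replacing the condition $x<n\le 2x$ by $Z<m\le 2^\alpha Z$ changes $O(1)$ pairs. Also
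$$N=\sum_{x<n\le 2x}\rho_\alpha(n)+O(1)=\sum_{Z<m\le 2^\alpha Z}\rho_{1/\alpha}(m)+O(1)\asymp x^{\min(1,\alpha)}.\tag{2.2}$$

Let $r\in\{1,2\}$. If $r=1$, put $\mathcal K:=\{1\}$. If $r=2$, let $\mathcal K$ be the set of primes in $(x^{\kappa/2},x^\kappa]$, where $\kappa$ is the constant of Proposition 4.3. Define
$$\mathcal A:=\{m:\ (kp,m)\in\mathcal S\text{ for some }k\in\mathcal K\text{ and some }p\},\qquad R:=|\{m\in\mathcal A:\Omega(m)\le s\}|.$$
Then $R\le T_{r,s}(2x)$ if $\alpha=c$, and $R\le T_{s,r}(3Z)$ if $\alpha=1/c$. So it suffices to prove, for both values of $\alpha$, that
$$R\gg N/(\log x)^2.\tag{2.3}$$

As usual, $\mathcal A_d$ is the set of multiples of $d$ in $\mathcal A$, and $S(\mathcal A,z)$ counts the elements of $\mathcal A$ without prime factors below $z$.

**Lemma 2.1.** *Let $2\le z<y$, and put*
$$\mathcal B_3:=\{p\ell:\ z\le p<y\le P^-(\ell),\ \Omega(\ell)\ge s\},\qquad \mathcal B_4:=\{m:\ P^-(m)\ge y,\ \Omega(m)\ge s+1\}.$$
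*Then*
$$R\ge\Upsilon_1-\tfrac12\Upsilon_2-\tfrac12\Upsilon_3-\Upsilon_4+O(Z/z),\tag{2.4}$$
*where*
$$\Upsilon_1:=S(\mathcal A,z),\qquad \Upsilon_2:=\sum_{z\le p<y}S(\mathcal A_p,z),\qquad \Upsilon_i:=|\mathcal A\cap\mathcal B_i|\quad(i=3,4).$$

*Proof.* In $\Upsilon_1-\frac12\Upsilon_2$, an element $m$ with $P^-(m)\ge z$ has weight $1-j/2$, where $j$ is the number of its distinct prime factors below $y$. Suppose that this weight is positive and that $\Omega(m)>s$. If $j=0$, then $m\in\mathcal B_4$. If $j=1$, then either $m\in\mathcal B_3$ or $p^2\mid m$ for some $p\ge z$. The last case occurs for $O(Z/z)$ integers $m\le3Z$. $\square$

We need two standard results. The first is the linear sieve ([8], Chapter 12).

**Lemma 2.2.** *Let $\mathcal C$ be a finite set of integers with $|\mathcal C_d|=X_0/d+r_d$. If $D=z^v\to\infty$ and $1\le v\le5$, then*
$$\{a(v)+o(1)\}\frac{2X_0}{\log D}-\sum_d|r_d|\le S(\mathcal C,z)\le\{A(v)+o(1)\}\frac{2X_0}{\log D}+\sum_d|r_d|,$$
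*where $d\le D$ runs over squarefree integers composed of primes below $z$. Here $A(v)=1$ for $v\le3$, and*
$$A(v)=1+\int_2^{v-1}\frac{\log(t-1)}t\,dt\quad(3\le v\le5),\qquad a(5)=\log4+\int_3^4\frac{A(v)-1}{v}\,dv.$$

The second can be found in § 2 of [11]. Let $\omega$ be Buchstab's function. Put $C_1(v):=v\omega(v)$ and, for $j\ge2$,
$$C_j(v):=\int_{j-1}^{\max(j,v)-1}\frac{C_{j-1}(t)}{t}\,dt.\tag{2.5}$$

**Lemma 2.3.** *Uniformly for $v$ in a compact subset of $(1,\infty)$, the number of $\ell\le Y$ with $P^-(\ell)\ge Y^{1/v}$ and $\Omega(\ell)\ge j$ is $\{C_j(v)+o(1)\}Y/\log Y$. For $v\ge3$,*
$$C_3(v)=v\omega(v)-1-\log(v-1),\qquad C_4(v)=C_3(v)-\int_2^{v-1}\frac{\log(t-1)}t\,dt.$$

## § 3. Exponential sums with monomials

In this section $\eta>0$ is arbitrary and fixed, and the lengths of all sums are at most $X^2$.

**Lemma 3.1.** (i) *For real $G$ and any interval $I\subset(M,3M]$,*
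$$\sum_{m\in I}e\big(G(m/M)^\alpha\big)\ll\min(M,M/|G|)+|G|^{1/2}.$$

(ii) *If $q\ge2$ and $f$ is smooth with $|f^{(q)}|\asymp\lambda$ on $[0,J]$, then*
$$\frac1J\sum_{i\le J}e(f(i))\ll\Big(\lambda+\frac1{\lambda J^{4-2^{3-q}}}\Big)^{1/(2^q-2)}.$$

(iii) *If $|u_i|\le U$, $|v_j|\le V$ and $|a_i|,|b_j|\le1$, then*
$$\Big|\sum_{i,j}a_ib_je(u_iv_j)\Big|^2\ll(1+UV)\sum_{|u_i-u_{i'}|\le1/V}1\ \sum_{|v_j-v_{j'}|\le1/U}1.$$

(iv) *The inequality $|m_1^\alpha+m_2^\alpha-m_3^\alpha-m_4^\alpha|\le tM^\alpha$ has $\ll X^\eta(M^2+tM^4)$ solutions with $m_i\sim M$.*

(v) *To each triple $h\asymp H$, $d\asymp D$, $k\asymp K$ attach the point $g:=(h/H)(D/d)(k/K)^\alpha$, and put $Y:=HDK$. There are $\ll X^\eta(Y+tY^2)$ pairs of triples with $|g-g'|\le t$.*

Parts (i) and (ii) are the classical derivative tests ([13], Chapters 4 and 5). Part (iii) is the double large sieve [4], and (iv) is Theorem 2 of [12].

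For (v), Lemma 1 of [6] states that $|n/n'-(k'/k)^\alpha|\ll t$ has $\ll UK\log(2+UK)+tU^2K^2$ solutions with $n,n'\asymp U$ and $k,k'\asymp K$. We apply it with $n=hd'$ and $n'=h'd$, and use the divisor bound.

**Lemma 3.2.** *Let $|a_m|,|b_k|\le1$, $Y:=HDK$ and $F:=H(MK)^\alpha/D\ge1$. Put*
$$S:=\sum_{h\sim H}\sum_{d\sim D}\Big|\sum_{m\sim M}\sum_{k\sim K}a_mb_k\,e\Big(\frac{h(mk)^\alpha}d\Big)\Big|.$$
*For $1\le T\ll Y$, we have*
$$\Big(\frac S{YM}\Big)^2\ll X^{2\eta}\Big(\frac TY+\frac TF+\frac{(F/T)^{1/2}}M\Big),\tag{3.1}$$
$$\Big(\frac S{YM}\Big)^4\ll X^{2\eta}\Big(\frac F{YM^2}+\frac1Y+\frac1{M^2}+\frac1F\Big).\tag{3.2}$$

*Proof.* Let $g$ run over the points of Lemma 3.1(v), with multiplicity. For suitable $|c_g|\le1$,
$$S=\sum_m\sum_g a_mc_g\,e\big(Fg(m/M)^\alpha\big).$$
Split the range of $g$ into $O(T)$ intervals of length $1/T$. Cauchy's inequality and Lemma 3.1(i) give
$$S^2\ll TM\sum_{|g-g'|\le1/T}\Big\{\min\Big(M,\frac M{F|g-g'|}\Big)+\Big(\frac FT\Big)^{1/2}\Big\}.$$
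By Lemma 3.1(v) and a dyadic division of $|g-g'|$, the last sum is
$$\ll X^{2\eta}\{M(Y+Y^2/F)+(Y^2/T)(F/T)^{1/2}\}.$$
This proves (3.1).

Cauchy's inequality in $g$ gives instead
$$S^2\ll Y\sum_g\sum_{m,m'}a_m\overline{a_{m'}}\,e\Big(Fg\,\frac{m^\alpha-m'^\alpha}{M^\alpha}\Big).$$
By parts (iii), (iv) and (v) of Lemma 3.1,
$$S^4\ll X^{2\eta}\,Y^2F\,(Y+Y^2/F)(M^2+M^4/F),$$
which is (3.2). $\square$

## § 4. Mean value theorems

For an arithmetical function $\xi$, define
$$\mathcal E_\alpha(\xi;X,D):=\sum_{d\le D}\max_I\Big|\sum_{n\in I}\xi(n)E_\alpha(n,d)\Big|,$$
where $I$ runs over the subintervals of $(X,3X]$. Put
$$\Delta:=\min(1,X^{\alpha-1}),\qquad\nu=\nu(\alpha):=\max\{1-\alpha,(\alpha-1)/3\}\le\delta.$$
On checking the two values of $\alpha$, we find
$$\alpha\ge1-\nu,\qquad\Delta\ge X^{-\nu},\qquad X^\alpha\Delta^{-4}\le X^{1+3\nu},\qquad X^\alpha\Delta^{-6}\le X^{1+5\nu}.\tag{4.1}$$
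We say that $\xi$ *has level* $D$ if $\mathcal E_\alpha(\xi;X,D)\ll\Delta X^{1-\eta}$ for some fixed $\eta>0$.

Let $0<\eta\le10^{-3}$ and $\beta:=\Delta X^{-2\eta}$. Fix a smooth $\phi\ge0$ supported in $[-1,1]$ with integral $1$, and put
$$\psi_d(t):=\frac1\beta\sum_{\ell\in d\mathbb Z}\phi\Big(\frac{t-\ell}\beta\Big)-\frac1d=\frac1d\sum_{h\ne0}\widehat\phi\Big(\frac{\beta h}d\Big)e\Big(\frac{ht}d\Big).\tag{4.2}$$
The terms with $|h|>dX^{3\eta}/\Delta$ contribute $O(X^{-100})$ and will be omitted.

**Lemma 4.1.** *If $\xi(n)\ll X^{o(1)}$, then*
$$\mathcal E_\alpha(\xi;X,D)\ll\Delta\sup_{|w|\le1}\sum_{d\le D}\max_I\Big|\sum_{n\in I}\xi(n)\psi_d(n^\alpha+w)\Big|+\Delta X^{1-\eta}.$$

*Proof.* We have $E_\alpha(n,d)=\int_{J_\alpha(n)}\psi_d(t)\,dt$ unless an endpoint of $J_\alpha(n)$ is within $\beta$ of a multiple of $d$. In that case the difference is $O(1)$.

By the Erdős–Turán inequality and Lemma 3.1(i), the number of $n\in(X,3X]$ having an endpoint within $\beta$ of an integer is
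$$\ll\beta X+\sum_{h\le1/\beta}(hX^\alpha)^{1/2}\ll\beta X.$$
Each such $n$ affects $X^{o(1)}$ moduli $d$, so the total error is $O(\Delta X^{1-\eta})$.

In the integral, put $t=n^\alpha+w$. Then $|w|\le\Delta$. For fixed $w$, the condition $n^\alpha+w\in J_\alpha(n)$ restricts $n$ to an interval, since $\rho_\alpha$ is monotonic. The lemma follows. $\square$

To separate variables, we use a function $\chi$ with $\int|\chi|\ll\log X$ such that
$$\mathbf 1_{a\le b}=\int_{\mathbb R}\chi(\tau)\Big(\frac a{b+1/2}\Big)^{i\tau}d\tau\qquad(a,b\in\mathbb Z\cap[1,X^2]).\tag{4.3}$$
It is obtained by Fourier inversion from the trapezoidal function equal to $1$ on $[-3\log X,-X^{-3}]$ and supported in $[-4\log X,X^{-3}]$.

Below, a *bilinear function* means
$$\xi(n)=\sum_{mk=n,\ m\sim M,\ k\sim K}a_mb_k,\qquad|a_m|,|b_k|\le1,\quad MK\asymp X.\tag{4.4}$$
For such a function, (4.3) removes the condition $mk\in I$ in Lemma 4.1, together with the maximum over $I$. The cost is a factor $O(\log X)$, and the coefficients are multiplied by numbers of modulus one that do not depend on $d$. A condition $k\le P^-(m)$ can be removed in the same way.

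**Proposition 4.1.** *Let $\varepsilon>0$ be small and $X^{\nu+\varepsilon}\le K\ll X^{1/2}$. Suppose that*
$$D^4K\le X^{1-5\nu-4\varepsilon}\qquad\text{or}\qquad D^2\le KX^{-3\nu-2\varepsilon}.$$
*Then the function (4.4) has level $D$. This remains true if the condition $k\le P^-(m)$ is added in (4.4).*

*Proof.* The hypotheses persist when $D$ is decreased, so we may restrict to $d\sim D$. We apply Lemma 4.1, (4.2) and (4.3). In the notation of Lemma 3.2, it is then enough to prove $S\ll DX^{1-2\eta}$ for $H\ll DX^{3\eta}/\Delta$. Since $YM\asymp HDX$, this amounts to
$$HS/(YM)\ll X^{-2\eta}.\tag{4.5}$$
Note that $F\asymp HX^\alpha/D\ll X^{\alpha+3\eta}/\Delta$.

Under the first hypothesis, take $T:=K\Delta X^{-\varepsilon}\in[1,K]$ in (3.1). Using (4.1), we get
$$\Big(\frac{HS}{YM}\Big)^2\ll X^{O(\eta)}\Big\{X^{-\varepsilon}+\frac{D^2K}{X^\alpha}+\big(D^4KX^{5\nu+\varepsilon-1}\big)^{1/2}\Big\}\ll X^{O(\eta)-\varepsilon},$$
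because $D^2K\ll X^{3/4}$.

Under the second hypothesis, (3.2) and (4.1) give
$$\Big(\frac{HS}{YM}\Big)^4\ll X^{O(\eta)}\Big\{\frac{D^2K}{X^{1-3\nu}}+\frac{D^2X^{3\nu}}K+\frac{D^4K^2}{X^{2-4\nu}}+\frac{D^4}{X^{1-4\nu}}\Big\}\ll X^{O(\eta)-2\varepsilon}.$$
In both cases (4.5) holds when $\eta$ is small in terms of $\varepsilon$. $\square$

**Proposition 4.2.** *For fixed $\vartheta<(1-8\nu)/6$, the characteristic function of the primes has level $X^\vartheta$.*

*Proof.* We have $\sum_{d\le X}|E_\alpha(n,d)|\ll X^{o(1)}$, so higher prime powers are negligible. By partial summation it suffices to treat $\Lambda$. With $U:=X^{1/10}$, Vaughan's identity on $(X,3X]$ reads
$$\Lambda=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+(\mu_{>U}*1)*\Lambda_{>U}.$$

After partial summation, the first two terms reduce to functions $b*1$, where $b_k\ll X^{o(1)}$ is supported on $k\le X^{1/5}$. By (4.2) and Lemma 3.1(i), the sum over $d$ in Lemma 4.1 is then
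$$\ll X^{1/6+1/5+O(\eta)}\Delta^{-1}(X^\alpha/\Delta)^{1/2}\ll X^{0.95}$$
for small $\eta$.

Up to a factor $X^{o(1)}$, the third term is a sum of $O(\log X)$ bilinear functions with $X^{1/10}\ll K\ll X^{1/2}$. The first hypothesis of Proposition 4.1 holds when $K\le X^{(1+\nu)/3}$, and the second holds otherwise. $\square$

The next result is needed only for part (iii) of the Theorem.

**Proposition 4.3.** *There is an absolute constant $\kappa\in(0,10^{-3}]$ with the following property. If $\delta\le\kappa/100$ and $X^{\kappa/2}\ll K\ll X^\kappa$, then the function (4.4) has level $X^{0.325}$.*

*Proof.* Take $\eta:=\kappa/100$, so that $\beta\ge X^{-3\eta}$. By Lemma 4.1 and (4.3), it suffices to show that
$$S:=\sum_{d\sim D}\Big|\sum_{m\sim M}\sum_{k\sim K}a_mb_k\,\psi_d\big((mk)^\alpha+w\big)\Big|\ll X^{1-2\eta}$$
for $D\le X^{0.325}$ and $|w|\le1$.

Apply Cauchy's inequality in $m$, insert a smooth majorant, and use Poisson summation. After the substitution $m=M\tau^{1/\alpha}$, we obtain
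$$S^2\ll M^2\sum_{d_1,d_2\sim D}\ \sum_{k_1,k_2\sim K}\ \sum_{j\in\mathbb Z}|I_j|,\qquad I_j:=\int W(\tau)\Psi(\tau)e(-jM\tau^{1/\alpha})\,d\tau.\tag{4.6}$$
Here $W$ is a fixed smooth function with compact support in $(0,\infty)$, and
$$\Psi(\tau):=\psi_{d_1}(d_1A_1\tau+w)\,\psi_{d_2}(d_2A_2\tau+w),\qquad A_i:=(Mk_i)^\alpha/d_i\asymp X^\alpha/D.$$
Each differentiation of $\Psi$ costs a factor $\ll X^\alpha/\beta\le X^{1+4\eta}$. Integration by parts therefore shows that the terms with $|j|>X^{2\kappa}$ are negligible.

*The term $j=0$.* Let $V=V(d_1,d_2,k_1,k_2)$ count the pairs $1\le h_1,h_2\le2DX^{4\eta}$ with $|h_1A_1-h_2A_2|\le X^\eta$. Such pairs have $h_1\asymp h_2$. Since $D^2K\le X^\alpha$, Lemma 3.1(v) gives
$$\sum_{d_1,d_2,k_1,k_2}V\ll D^2KX^{7\eta}.\tag{4.7}$$
By (4.2) and the decay of $\widehat W$,
$$I_0\ll D^{-2}(V+X^{-10}).\tag{4.8}$$

*A majorant.* Fix a smooth compactly supported $\phi^+\ge0$ with $\phi^+\ge1$ on $[-2,2]$, and put
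$$\psi_d^+(t):=\frac1\beta\sum_{\ell\in d\mathbb Z}\phi^+\Big(\frac{t-\ell}\beta\Big)+\frac1d.$$
Then
$$\psi_d(t)\ll\psi_d^+(t),\qquad\psi_d(t+t')-\psi_d(t)\ll\frac{|t'|}\beta\,\psi_d^+(t)\quad(|t'|\le\beta).\tag{4.9}$$
Define $\Psi^+$ like $\Psi$, with $\psi^+$ in place of $\psi$. Let $W^+\ge0$ be smooth, compactly supported in $(0,\infty)$, and equal to $1$ near the support of $W$. The Fourier expansion used for (4.8) now has a constant term $O(D^{-2})$, and it gives
$$\int W^+(\tau)\Psi^+(\tau)\,d\tau\ll D^{-2}(1+V).\tag{4.10}$$

*The terms $0<|j|\le X^{2\kappa}$.* We average over multiples of an almost period of $\Psi$. Put
$$J:=[X^{0.17}],\qquad Q:=X^{0.497},\qquad v_0:=\lceil X^{0.331}/D\rceil.$$
By Dirichlet's approximation theorem, there is a positive multiple $v\le v_0Q$ of $v_0$ such that $vA_2/A_1$ is within $1/Q$ of an integer. Let $L:=v/A_1$. Then $L=X^{-a}$ with $0.171\le a\le0.6695$.

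Replace $\tau$ by $\tau+iL$, where $1\le i\le J$. The first factor of $\Psi$ is unchanged. The argument of the second moves by $O(JD/Q)=O(X^{-0.002})$ modulo $d_2$. The function $W$ changes by $O(JL)=O(X^{-0.001})$. Averaging over $i$ and using (4.9) and (4.10), we find
$$I_j\ll D^{-2}(1+V)\Big\{X^{-0.001}+\sup_{\tau\asymp1}\Big|\frac1J\sum_{i\le J}e\big(jM(\tau+iL)^{1/\alpha}\big)\Big|\Big\}.$$

Let $q$ be the least integer with $qa\ge1.001$, so that $2\le q\le6$. The $q$-th derivative of the phase with respect to $i$ has order
$$\lambda:=|j|ML^q=X^{1-qa+O(\kappa)}\le X^{-0.001+O(\kappa)}.$$
If $q=2$, then $qa-1\le0.339$, and so $\lambda J^2\ge X^{0.001-O(\kappa)}$. If $q\ge3$, then $a<0.5005$ and $qa-1<0.5015$, and so $\lambda J^3\ge X^{0.008-O(\kappa)}$. By Lemma 3.1(ii), there is an absolute $\sigma>0$ such that, for all sufficiently small $\kappa$,
$$I_j\ll X^{-\sigma}D^{-2}(1+V).\tag{4.11}$$

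Choose $\kappa\le\sigma/3$. Inserting (4.7), (4.8) and (4.11) into (4.6), we obtain
$$S^2\ll M^2\big(KX^{7\eta}+K^2X^{2\kappa-\sigma}\big)\ll X^{2-\kappa/2+7\eta}=X^{2-43\eta},$$
which is more than enough. $\square$

## § 5. Proof of Theorem

Put $c_0:=1+\kappa/100$, and choose the parameters as follows.

| $(r,s)$ | range of $\delta$ | $\theta$ | $u$ | $b$ |
|---|---|---|---|---|
| $(1,4)$ | $\delta<0.01$ | $0.155$ | $10$ | $0.05$ |
| $(1,5)$ | $\delta<0.025$ | $0.1375$ | $10$ | $0.125$ |
| $(2,3)$ | $\delta<\kappa/100$ | $0.32$ | $5$ | $0.01$ |

We apply Lemma 2.1 with $z:=Z^{\theta/5}$ and $y:=Z^{1/u}$, and write
$$\Theta:=\frac N{\log x\log Z}\sum_{k\in\mathcal K}\frac1k\asymp\frac N{(\log x)^2}.$$
In each case $\theta/5>\delta$. Since $N\gg Z^{1-\delta}$, the error term in (2.4) is $o(\Theta)$.

**1°** *Lower bound for $\Upsilon_1-\frac12\Upsilon_2$*

Let $\xi$ be the characteristic function of the products $kp$ with $k\in\mathcal K$. Then $|\mathcal A_d|=X_0/d+r_d$, where
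$$X_0:=\sum_{x<n\le2x}\xi(n)\rho_\alpha(n),\qquad r_d:=\sum_{x<n\le2x}\xi(n)E_\alpha(n,d).$$
The prime number theorem and (2.2) give $X_0\ge\{1+o(1)\}\Theta\log Z$.

We claim that $\sum_{d\le Z^\theta}|r_d|=o(\Theta)$. For $r=1$ this follows from Proposition 4.2, because for both values of $\alpha$
$$\theta<\frac{1-7\delta}6\le\frac{1-8\nu(\alpha)}{6\alpha}.$$
For $r=2$ it follows from Proposition 4.3 after a dyadic division, because $0.32\alpha<0.325$.

Apply Lemma 2.2 to $\mathcal A$ with $D=Z^\theta$, and to $\mathcal A_p$ with $D=Z^\theta/p$. The moduli $pd$ arising in the second application are distinct. The sieve variable at $p=y$ is $5-5/(u\theta)$, which lies in $[1,3]$. Hence
$$\Upsilon_1-\tfrac12\Upsilon_2\ge\frac{X_0}{\theta\log Z}\Big\{2a(5)-\int_{\theta/5}^{1/u}A\Big(5-\frac{5t}\theta\Big)\frac{\theta\,dt}{t(\theta-t)}+o(1)\Big\}.$$
Apart from $o(1)$, the expression in braces equals
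$$\log\big(4(u\theta-1)\big)-\int_0^1\{A(3+v)-1\}\Big(\frac1{2-v}-\frac1{3+v}\Big)dv.$$

For $0\le t\le1$ we have
$$\frac{\log(1+t)}{2+t}\le\frac t{2(1+t)}\le\frac t2-\frac{t^2}4,$$
so $A(3+v)-1\le v^2/4-v^3/12$. The last integral is therefore at most
$$\tfrac13\log2-\tfrac92\log\tfrac43+\tfrac{79}{72}<0.034.$$
Consequently
$$\Upsilon_1-\tfrac12\Upsilon_2\ge\{B_1+o(1)\}\Theta,\qquad B_1:=\frac{\log(4(u\theta-1))-0.034}\theta>0.\tag{5.1}$$

**2°** *Upper bounds for $\Upsilon_3$ and $\Upsilon_4$*

For $i=3,4$, let $\xi_i$ be the characteristic function of $\mathcal B_i$. Lemma 2.3, partial summation and (2.2) give
$$X_i:=\sum_{Z<m\le2^\alpha Z}\xi_i(m)\rho_{1/\alpha}(m)=\{B_i+o(1)\}\frac N{\log Z},$$
where
$$B_3:=\int_{\theta/5}^{1/u}\frac{C_s(u(1-t))}{t(1-t)}\,dt,\qquad B_4:=C_{s+1}(u).$$

Put $t_3:=1/u$ and $t_4:=1/(s+1)$. Every $m\in\mathcal B_i$ with $m\le3Z$ is uniquely of the form $p\ell$ with $p\le P^-(\ell)$, and then $z\le p\ll Z^{t_i}$. The remaining conditions concern $p$ and $\ell$ separately. So Proposition 4.1 applies with $X=Z$, with $1/\alpha$ in place of $\alpha$, and with $p$ as the short variable. Its lower bound on $K$ holds because $\theta/5>\delta$. For both values of $\alpha$,
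$$\alpha\{1-t_i-5\nu(1/\alpha)\}\ge1-t_i-5\delta.$$
Therefore
$$\mathcal E_{1/\alpha}(\xi_i;Z,x^\vartheta)=o(\Theta)\qquad\text{for fixed }\vartheta<(1-t_i-5\delta)/4.\tag{5.2}$$

We now switch the variables. For $k\in\mathcal K$, define
$$\mathcal C^{i,k}:=\{n/k:\ n\in k\mathbb Z\cap J_{1/\alpha}(m)\text{ for some }m\in\mathcal B_i\cap(Z,2^\alpha Z]\},$$
and put $D_i:=x^{(1-t_i-b)/4}$. By (2.1), all but $O(1)$ elements of $\mathcal A\cap\mathcal B_i$ correspond to a prime exceeding $D_i$ in one of these sets. Thus
$$\Upsilon_i\le\sum_{k\in\mathcal K}S(\mathcal C^{i,k},D_i^{1/2})+O(1).$$
Moreover
$$|\mathcal C^{i,k}_d|=\frac{X_i}{kd}+\sum_{Z<m\le2^\alpha Z}\xi_i(m)E_{1/\alpha}(m,kd).$$

Each modulus $kd$ arises from $O(1)$ pairs $(k,d)$. We have $b>5\delta$ if $r=1$, and $b>5\delta+4\kappa$ if $r=2$. So (5.2) covers all these moduli with $d\le D_i$, and Lemma 2.2 yields
$$\Upsilon_i\le\Big\{\frac{8B_i}{1-t_i-b}+o(1)\Big\}\Theta\qquad(i=3,4).\tag{5.3}$$

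From (2.4), (5.1) and (5.3), we obtain $R\ge\{\Phi+o(1)\}\Theta$, where
$$\Phi:=B_1-\frac{4B_3}{1-1/u-b}-\frac{8B_4}{1-1/(s+1)-b}.$$

**3°** *Numerical estimates*

We use the bound $\omega(v)\le0.5616$ for $v\ge4$; a slightly sharper one is recorded in § 5 of [15]. By Lemma 2.3, for $v\ge4$ we have $C_4(v)\le G(v)$, where
$$G(v):=0.5616v-1-\log(v-1)-\frac{\log^2(v-1)}2+\frac{\pi^2}{12}-\sum_{n\ge1}\frac1{n^2(v-1)^n}.$$
This function is convex on $[4,\infty)$, since
$$(v-1)^2G''(v)=\log(v-2)-\frac1{v-2}>0.$$
Its values at the integers satisfy $G(j)\le G_j$, with $G_j$ as follows.

| $j$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|
| $G_j$ | 0.001 | 0.016 | 0.077 | 0.183 | 0.328 | 0.507 | 0.713 |

On $[j,j+1]$ we bound $G$ by linear interpolation of these values. The interpolant increases and $1/v$ decreases, so (2.5) and Chebyshev's integral inequality give
$$C_5(10)\le\sum_{j=4}^8\frac{G_j+G_{j+1}}2\log\frac{j+1}j<0.114.$$

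For $(r,s)=(1,4)$, convexity gives $C_4(10-10t)\le0.713-2.06t$ on $[0,0.1]$. Hence
$$B_3\le0.713\log\frac{0.969}{0.279}-2.06\log\frac{0.969}{0.9}<0.736,\qquad B_4<0.114,$$
and
$$\Phi>4.867-\frac{4\times0.736}{0.85}-\frac{8\times0.114}{0.75}>0.18.$$

For $(r,s)=(1,5)$, the monotonicity of $C_5$ gives
$$B_3\le0.114\log\frac{0.9725}{0.2475}<0.157,\qquad B_4\le0.114\log\frac95<0.068,$$
and
$$\Phi>2.701-\frac{4\times0.157}{0.775}-\frac{8\times0.068}{0.708}>1.1.$$

For $(r,s)=(2,3)$, Lemma 2.3 gives $C_3(4.68)<0.326$. Hence
$$B_3\le0.326\log\frac{0.936}{0.256}<0.423,\qquad B_4\le0.016,$$
and
$$\Phi>2.629-\frac{4\times0.423}{0.79}-\frac{8\times0.016}{0.74}>0.31.$$

Thus (2.3) holds in all three cases and for both values of $\alpha$, and the Theorem follows. $\square$

## References

[1] R.C. Baker, W.D. Banks, V.Z. Guo & A.M. Yeager, Piatetski-Shapiro primes from almost primes, *Monatsh. Math.* **174** (2014), 357–370.

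[2] A. Balog, On a variant of the Piatetski-Shapiro prime number problem, in: *Groupe de travail en théorie analytique et élémentaire des nombres 1987–1988*, Publ. Math. Orsay, 1989.

[3] W.D. Banks, V.Z. Guo & I.E. Shparlinski, Some arithmetic properties of numbers of the form $\lfloor p^c\rfloor$, arXiv:1508.03281.

[4] E. Bombieri & H. Iwaniec, On the order of $\zeta(\frac12+it)$, *Ann. Scuola Norm. Sup. Pisa* (4) **13** (1986), 449–472.

[5] J.R. Chen, On the representation of a larger even integer as the sum of a prime and the product of at most two primes, *Sci. Sinica* **16** (1973), 157–176.

[6] E. Fouvry & H. Iwaniec, Exponential sums with monomials, *J. Number Theory* **33** (1989), 311–333.

[7] E. Fouvry & M. Radziwiłł, Level of distribution of unbalanced convolutions, *Ann. Sci. Éc. Norm. Supér.* (4) **55** (2022), 537–568.

[8] J. Friedlander & H. Iwaniec, *Opera de Cribro*, Amer. Math. Soc., Providence, 2010.

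[9] G. Harman, Diophantine approximation with a prime and an almost-prime, *J. London Math. Soc.* (2) **29** (1984), 13–22.

[10] D.R. Heath-Brown, The Pjateckiĭ-Šapiro prime number theorem, *J. Number Theory* **16** (1983), 242–266.

[11] K. Matomäki & S. Zuniga-Alterman, Weighted sieves with switching, arXiv:2405.19063.

[12] O. Robert & P. Sargos, Three-dimensional exponential sums with monomials, *J. Reine Angew. Math.* **591** (2006), 1–20.

[13] E.C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd edition, Oxford Univ. Press, 1986.

[14] R.C. Vaughan, Diophantine approximation by prime numbers, III, *Proc. London Math. Soc.* (3) **33** (1976), 177–192.

[15] J. Wu, Chen's double sieve, Goldbach's conjecture and the twin prime problem, 2, *Acta Arith.* **131** (2008), 367–387.

[16] F. Xue, J. Li & M. Zhang, Almost primes of the form $[p^{1/\gamma}]$, 2024.

[17] Y. Zhao, J. Li, L. Long & M. Zhang, On Piatetski-Shapiro primes from almost primes, arXiv:2608.27323.
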